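\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Lm}[Te]{Lemma}
\newtheorem{Cr}[Te]{Corollary}
\theoremstyle{remark}
\newtheorem{Ea}[Te]{Example}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{\bf Higher symplectic reflection algebras and central skew polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the smash product of a group $\G$ with the quotient of $TV$ by the antisymmetrizers of degree $N$. For $\G$ finite and in characteristic 0, Berger and Ginzburg found the PBW deformations of $A$ in which each antisymmetrizer equals an element of the group algebra. We classify all PBW deformations of $A$, for any group and over any field, when $\dim V\geq N+2$. They correspond bijectively to monic central polynomials of degree $N$ in certain Ore extensions, up to translation of the variable. The bound on $\dim V$ is sharp for $N\geq3$. In dimension $N+1$, for finite groups in characteristic 0, we show that all PBW deformations come from twisted potentials.
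\end{abstract}

\section{Introduction}
Let $V$ be a vector space of finite dimension $n$ over a field $k$, let $\G$ be a group acting linearly on $V$, and put $K=k\G$. For $2\leq N\leq n$, consider the graded algebra
$$A=(TV\#\G)/I(\Alt(u_1,\ldots,u_N);\ u_1,\ldots,u_N\in V),$$
where $\Alt(u_1,\ldots,u_N)=\sum_{\sigma}\operatorname{sgn}(\sigma)u_{\sigma(1)}\cdots u_{\sigma(N)}$. A \emph{PBW deformation} of $A$ is an $\mathbb N$-filtered algebra $U$ with an isomorphism of graded algebras $A\to\gr U$. An \emph{equivalence} of two deformations is a filtered isomorphism inducing the identity of $A$.

By the \emph{classical setting} we mean that $k$ is algebraically closed of characteristic 0 and $\G$ is a finite subgroup of $GL(V)$. In this setting, let $Z_r$ be the space of $\G$-equivariant maps $\psi=\sum_g\psi_g\,g:\La^rV\to K$ such that each $\psi_g$ vanishes on $\La^iM_g\ot\La^{r-i}L_g$ for $i\neq\dim M_g$. Here $M_g$ and $L_g$ are the image and the kernel of $1-(-1)^rg$. Berger and Ginzburg \cite[Theorems 1.1 and 4.4]{BG} proved that the relations $\Alt=\psi$, with $\psi:\La^NV\to K$, define a PBW deformation exactly when $\psi\in Z_N$. These \emph{higher symplectic reflection algebras} include, for $N=2$, the algebras of \cite{EG}.

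Our purpose is to find all PBW deformations of $A$. Thus the relations may have terms of every degree below $N$, and the action of $\G$ on $V$ may be deformed as well. Let us describe the parameters.

Put $\La=\La(V^*)$ and $E=\La\#\G$, graded by exterior degree. A \emph{periodic derivation} is a family $\delta=(\delta_i)_{i\in\mathbb Z/N}$ of linear maps $E\to E$ of degree 1 such that
\begin{equation}\label{leib}
\delta_i(ab)=\delta_i(a)b+a\,\delta_{i+m}(b),\qquad a\in E_m,\ b\in E.
\end{equation}
Let $\cO_\delta$ be the graded algebra generated by $E$, an element $t$ of degree 1, and orthogonal idempotents $e_i$ ($i\in\mathbb Z/N$) with sum 1, subject to
$$e_ia=ae_{i+m},\qquad e_it=te_{i+1},\qquad e_i(at-ta)=e_i\delta_i(a)\qquad(a\in E_m).$$
We call $(\delta,f)$ an \emph{admissible pair} if $f\in\cO_\delta$ is central, homogeneous of degree $N$, and monic in $t$. A \emph{translation} replaces $t$ by $t+\sum_ie_il_i$, with $l_i\in E_1$. It keeps $f$ and replaces $\delta_i(a)$ by $\delta_i(a)+al_{i+m}-l_ia$.

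Let $(v_s)$ and $(\xi_s)$ be dual bases of $V$ and $V^*$. On $TV\ot E$, set
$$\nabla(u\ot a)=\sum_suv_s\ot\xi_sa+u\ot\delta_0(a),\qquad \theta=\sum_sv_s\ot\xi_s .$$
If $e_0f=\sum_je_0t^j\kappa_j$ with $\kappa_j\in E_{N-j}$, put $f(\theta)=\sum_j\nabla^j(1\ot1)\,\kappa_j$. The algebra $U_{\delta,f}$ is generated by $K$ and $V$, with the relations
\begin{equation}\label{rel}
g\theta-\theta g=1\ot\delta_0(g)\quad(g\in\G),\qquad f(\theta)=0.
\end{equation}
These are read coefficientwise in a basis of $\La$, as explained in Section 2.

\begin{Te}\label{main}
Let $k$ be any field and $\G$ any group.

(i) For every admissible pair, $U_{\delta,f}$ is a PBW deformation of $A$.

(ii) If $n\geq N+2$, then $(\delta,f)\mapsto U_{\delta,f}$ induces a bijection from admissible pairs modulo translation onto PBW deformations of $A$ modulo equivalence.
\end{Te}

The algebras of Berger and Ginzburg are those with $\delta=0$ and $f=t^N-\psi$. The parameters cannot in general be reduced to a list, since for $N=2$ they include all Lie brackets on $V$. For many groups, however, they can be made completely explicit. Call $g\in\G$ \emph{exceptional} if its eigenvalues on $V$ are $x,y,\zeta,\ldots,\zeta$, with $xy=\zeta$, $(-\zeta)^N=1$ and $\zeta\neq-1$.

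\begin{Te}\label{explicit}
In the classical setting, let $n\geq N+2$. Suppose that $\G$ contains a scalar different from 1, or that it has no exceptional element. Then the PBW deformations of $A$ are, up to equivalence and without repetition, the quotients of $TV\#\G$ by the relations
\begin{multline*}
\Alt(u_1,\ldots,u_N)\\
+\sum_{r=2}^N\sum_{\sigma}\operatorname{sgn}(\sigma)\,\psi^{(r)}(u_{\sigma(1)},\ldots,u_{\sigma(r)})\Alt(u_{\sigma(r+1)},\ldots,u_{\sigma(N)})=0,
\end{multline*}
where $\psi^{(r)}\in Z_r$ is arbitrary and $\sigma$ runs over the $(r,N-r)$-shuffles.
\end{Te}

This applies, for instance, to every finite subgroup of $Sp(V)$ when $N$ is odd. Exceptional elements can give further deformations, involving roots of unity (Example \ref{exotic}).

For $N\geq 3$, part (ii) of Theorem \ref{main} can fail when $n=N+1$ (Example \ref{sharp}). We treat this dimension in Theorem \ref{potential}, by means of twisted potentials. The case $n=N$ is immediate, so in the classical setting all PBW deformations are determined for all $2\leq N\leq n$. For $n=N+1$ outside the classical setting, we have only the criterion of Proposition \ref{crit}.

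The closest earlier result besides \cite{BG} is that of Fl\o ystad and Vatne \cite[Theorems 4.1 and 4.2]{FV}. It settles the case $\G=1$, $n\geq N+2$ in characteristic 0, in terms of alternating forms and, for $N$ even, a Lie bracket. For $\G=1$ and $n=N+1$ odd, Berger and Taillefer \cite{BT} obtained a partial answer using potentials. General PBW criteria are given in \cite{CS,ASS}; they test a given system of relations but do not describe the solutions. For $N=2$, Theorem \ref{main} is a form of Positselski's duality with curved differential algebras \cite{P1,P2}, which is our model, and deformed group actions were studied by Shepler and Witherspoon \cite{SW}.

We borrow three further ideas. Writing antisymmetrizers as a power of a Grassmann-valued element goes back to Rosset \cite{R}. Leibniz rules twisted by roots of unity appear in \cite{Ka,DK}. The definition of $f(\theta)$ imitates the evaluation of skew polynomials of Lam and Leroy \cite{LL}.

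\section{PBW criterion}
In this section $k$, $\G$ and $n\geq N$ are arbitrary. The action of $g$ is written ${}^gv$.

Let $\lambda:K\to E_1$ be a derivation, and write $\lambda(g)=\sum_s\lambda(g,v_s)\xi_s$ with $\lambda(g,v)\in K$ linear in $v$. The derivation rule reads
\begin{equation}\label{coc}
\lambda(gh,v)=\lambda(g,{}^hv)h+g\lambda(h,v).
\end{equation}
Let $T_\lambda$ be generated by $K$ and $V$, with relations $gv={}^gv\,g+\lambda(g,v)$. It is filtered by the degree in $V$.

We use the Diamond Lemma \cite[Theorem 1.2]{Be} in the following form. Take a reduction system compatible with a semigroup partial order having the descending chain condition. Suppose that for each ambiguous word $w$, the difference of its two reductions is a combination of two-sided multiples of relations with leading words less than $w$. Then the irreducible words form a basis of the quotient.

Order the words in the $v_s$ and the elements of $\G\setminus\{1\}$ as follows. Compare first the number of letters $v_s$, then the length, then lexicographically the pattern of the two kinds of letters (with $g>v$), and finally lexicographically the indices of the $v_s$. The reductions $g\cdot h\to(gh)$ and $gv\to{}^gv\,g+\lambda(g,v)$ are confluent by (\ref{coc}). Hence $T_\lambda=TV\ot K$ as a vector space.

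Consider the $T_\lambda$-$E$-bimodule
$$\M=T_\lambda\ot_KE=TV\ot E=T_\lambda\ot\La,\qquad \M^j_m=V^{\ot j}\ot E_m .$$
We call $j$ the tensor degree. The relations of $T_\lambda$ say that $g\theta-\theta g=1\ot\lambda(g)$. Define two commuting operators on $\M$ by
$$\alpha(u\ot a)=\sum_suv_s\ot\xi_sa,\qquad\beta(u\ot a)=\sum_sv_su\ot a\xi_s\qquad(u\in TV).$$
For $I=\{i_1<\cdots<i_j\}$, put $\xi_I=\xi_{i_1}\cdots\xi_{i_j}$. We write
$$\theta^j=\alpha^j(1\ot1)=\beta^j(1\ot1)=\sum_{|I|=j}\Alt(v_{i_j},\ldots,v_{i_1})\ot\xi_I .$$

Let $X=\theta^N+X_{N-1}+\cdots+X_0$ with $X_j\in\M^j_N$. Write $X=\sum_Ip_I\ot\xi_I$ with $p_I\in T_\lambda$, and let $U(\lambda,X)$ be the quotient of $T_\lambda$ by the $p_I$. There is a natural surjection $A\to\gr U(\lambda,X)$. The algebra defined by (\ref{rel}) is $U(\delta_0|_K,f(\theta))$.

Every PBW deformation $U$ is of the form $U(\lambda,X)$. Indeed, choose a linear lifting of $V$ to $U$. Then $gv-{}^gv\,g\in K$ defines $\lambda$, and associativity gives (\ref{coc}). The surjection $T_\lambda\to U$ is bijective in filtration degrees $<N$, which determines $X$. The composite $A\to\gr U(\lambda,X)\to\gr U$ is bijective, so $U(\lambda,X)=U$. A change of lifting replaces $\theta$ by $\theta+1\ot l$, with $l\in E_1$.

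\begin{Po}\label{crit}
The algebra $U(\lambda,X)$ is a PBW deformation if and only if:

{\rm(I)} $gX=Xg$ for all $g\in\G$;

{\rm(J)} there is a linear map $D:E_N\to E_{N+1}$, with $D(ga)=gD(a)+\lambda(g)a$, such that $(\alpha+D-\beta)X=0$, where $D$ acts on the second factor of $TV\ot E$.

In this case $D$ is unique, and $D(ag)=D(a)g+a\lambda(g)$.
\end{Po}

\begin{proof}
A map $D$ obeying the rule in (J) is given by arbitrary values $D\xi_I$. From $g\theta-\theta g=1\ot\lambda(g)$ we get
\begin{equation}\label{lin}
(\alpha+D)(u\ot a)=\sum_suv_s\ot\xi_sa+u\ot Da\qquad\text{for all }u\in T_\lambda .
\end{equation}
So $\alpha+D$ is left $T_\lambda$-linear. Define $y_J\in T_\lambda$ by
$$\sum_{I,s}(p_Iv_s\ot\xi_s\xi_I-v_sp_I\ot\xi_I\xi_s)=\sum_{|J|=N+1}y_J\ot\xi_J .$$
By (\ref{lin}), condition (J) says that all $y_J$ lie in $P=\sum_Ip_IK$.

If the PBW property holds, the elements of degree $\leq N$ of the ideal generated by the $p_I$ are those of $P$, and no nonzero one has degree $<N$. The $y_J$ belong to this ideal and have degree $\leq N$. The coefficients of $gX-Xg$ belong to it and have degree $<N$. This gives (I) and (J).

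Conversely, add to the reduction system the relations $p_I$, whose leading words are $v_{i_N}\cdots v_{i_1}$. There are three new kinds of ambiguous words $w$. In checking them we may compute in $T_\lambda$, since the old reductions only decrease words.

If $w=gv_{i_N}\cdots v_{i_1}$, the difference of the two reductions is $\pm gp_I$ in $T_\lambda$. By (I) it lies in $P$, which is spanned by elements $p_{I'}h$ with leading words less than $w$.

If $w$ is the decreasing word on a set $J$ of $N+1$ indices, exactly two terms $\pm p_Iv_s$, $\pm v_sp_I$ of $y_J$ have leading word $w$. Up to sign, their sum is the difference of the two reductions. The other terms have smaller leading words, and $y_J\in P$, so the ambiguity is resolvable.

If $w$ is a longer decreasing word, the difference is a telescoping sum of multiples of differences of the preceding kind.

Thus the irreducible words form a basis of $U(\lambda,X)$. They are the same as for $A=U(0,\theta^N)$, and reductions do not raise the degree. The PBW property follows.

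Finally, the component of tensor degree $N$ in (J) is
\begin{equation}\label{top}
D\theta^N=(\beta-\alpha)X_{N-1},
\end{equation}
which determines $D$. By (I), (J) and the relations of $T_\lambda$,
$$(\alpha+D)(Xg)=g\,\beta X=(\beta X)g+X\lambda(g).$$
Since $\alpha$ is right $E$-linear, $D(Xg)=(DX)g+X\lambda(g)$. In tensor degree $N$ this is the last assertion for $a\in\La^N$. It extends to $E_N=K\La^N$ by the rule in (J).
\end{proof}

\section{Division lemmas}
We identify $u_j\cdots u_1\ot e\in\M^j_m$ with the multilinear map $(a_1,\ldots,a_j)\mapsto a_1(u_1)\cdots a_j(u_j)\,e$ on $V^*$. Then
\begin{align*}
(\alpha Y)(a_0,\ldots,a_j)&=a_0Y(a_1,\ldots,a_j),\\
(\beta Y)(a_0,\ldots,a_j)&=Y(a_0,\ldots,a_{j-1})a_j .
\end{align*}
Identities in variables from $V^*$ are understood as identities of polynomial maps.

Over any field, the Koszul complex $SV\ot\La$, with differential given by multiplication by $\theta$, is exact in exterior degrees $<n$. Since $E$ is free over $\La$, we obtain the following fact and its right-handed analogue.

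\medskip
\noindent(K) \emph{Let $m<n$ and let $h:V^*\to E_m$ be a homogeneous polynomial map with $a\,h(a)=0$. Then $h(a)=a\,h'(a)$, with $h'$ homogeneous of degree one less. If $h$ is constant, it is zero.}
\medskip

If $h$ depends polynomially on other variables, $h'$ can be chosen to do so with the same degrees. The last sentence of (K) allows us to cancel a free variable from a product of degree $\leq n$. In particular, $\alpha$ is injective on $\M^j_m$ for $m<n$.

\begin{Lm}\label{div}
Let $Y\in\M^j_m$ with $m\leq n-2$, and let $0\leq s\leq j$ and $c\in k$. If $(\beta-c\alpha)Y\in\alpha^s\M$, then $Y\in\alpha^s\M$.
\end{Lm}

\begin{proof}
Let $s\geq1$. Then $\beta Y\in\alpha\M$, so $a_1Y(a_1,\ldots,a_j)a_{j+1}=0$. Cancel $a_{j+1}$ and apply (K) to get $Y=\alpha Y'$. Cancelling $\alpha$ gives $(\beta-c\alpha)Y'\in\alpha^{s-1}\M$, and we conclude by induction.
\end{proof}

\begin{Lm}\label{gauge}
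Let $n\geq N+2$. Suppose that $l_0,l_N\in E_1$ and $r_0,\ldots,r_{N-1}\in\M^1_2$ satisfy
$$\beta^Nl_0+\sum_{i=0}^{N-1}\alpha^i\beta^{N-1-i}r_i=\alpha^Nl_N .$$
Then there are $l_1,\ldots,l_{N-1}\in E_1$ with $r_i=\alpha l_{i+1}-\beta l_i$ for $0\leq i<N$.
\end{Lm}

\begin{proof}
We have $\beta^{N-1}(\beta l_0+r_0)\in\alpha\M$. Repeated use of Lemma \ref{div} gives $\beta l_0+r_0=\alpha l_1$. Substitute this and cancel $\alpha$. The result is an identity of the same form, with $N-1$ in place of $N$, which starts with $l_1$. Continue until only $\beta l_{N-1}+r_{N-1}=\alpha l_N$ remains.
\end{proof}

\begin{Lm}\label{split}
Let $n\geq N+2$, and let $G\in\M^N_{N+1}$ be an alternating map belonging to $\alpha\M+\beta\M$. Then $G=\sum_{i=0}^{N-1}\alpha^i\beta^{N-1-i}d_i$, where $d_i\in\M^1_2$ and
$$d_{i-1}(a)a+a\,d_i(a)=0\qquad(1\leq i\leq N-1).$$
\end{Lm}

\begin{proof}
Write $G=\alpha Y'+\beta Y$, and put $H=aY(a,a_1,\ldots,a_{N-2})$. Then
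$$Ha_{N-1}=aG(a,a_1,\ldots,a_{N-1})$$
is alternating in $a_1,\ldots,a_{N-1}$. Suppose that
$$H=H_s(a;a_1,\ldots,a_s)\,a_{s+1}\cdots a_{N-2}$$
for some $s\geq1$. Put $a_{s+1}=a_s$ in $Ha_{N-1}$, which has degree $N+2\leq n$, and cancel $a_{s+2},\ldots,a_{N-1}$. We get $H_sa_s=0$, so $H_s=H_{s-1}a_s$ by (K). By descending induction, $H=h(a)a_1\cdots a_{N-2}$, with $h$ quadratic and with values in $E_3$.

Now $aH=0$, so $a\,h(a)=0$ by cancellation. Hence $h(a)=a\,d_0(a)$. Thus $G-\beta^{N-1}d_0$ is killed by left multiplication by its first argument, and (K) gives $G=\beta^{N-1}d_0+\alpha G_1$.

Put $G_0=G$. Suppose, for some $1\leq i\leq N-1$, that $G_{i-1}$ is alternating and
$$G_{i-1}=\beta^{N-i}d_{i-1}+\alpha G_i .$$
Cancelling the first variable shows that $G_i$ is alternating. Setting the first two variables equal gives
$$aG_i(a,b_1,\ldots,b_{N-i-1})=-d_{i-1}(a)\,a\,b_1\cdots b_{N-i-1}.$$
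Multiply on the left by $a$. The degree is then at most $N+2$, so cancellation yields $a\,d_{i-1}(a)\,a=0$. By (K), $d_{i-1}(a)a=-a\,d_i(a)$ for some $d_i\in\M^1_2$. If $i=N-1$, we can take $d_i=G_i$. Otherwise (K) gives $G_i=\beta^{N-i-1}d_i+\alpha G_{i+1}$, and we continue.
\end{proof}

\section{Classification theorem}
Let $\delta$ be a periodic derivation. Put $\widehat E=\bigoplus_ie_iE$, where for $a\in E_m$ the product $e_ia\cdot e_jb$ is $e_iab$ if $j=i+m$, and 0 otherwise. The shift $e_ia\mapsto e_{i+1}a$ is an automorphism of $\widehat E$. By (\ref{leib}), $e_ia\mapsto e_i\delta_i(a)$ is a skew derivation for this automorphism, and $\cO=\cO_\delta$ is the corresponding Ore extension. Therefore
$$\cO=\bigoplus_{i,j}e_it^jE=\bigoplus_{i,j}Ee_it^j .$$
In particular, $\cO$ is a free left $\La$-module on homogeneous elements of nonnegative degree, so (K) holds for $\cO$ as well as for $E$.

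The group $\G$ acts on $E_1$ by conjugation and on $\M^1_2$ by $({}^gd)(a)=g\,d({}^{g^{-1}}a)g^{-1}$. A periodic derivation amounts to derivations $\lambda_i=\delta_i|_K$ and maps $d_i=\delta_i|_{V^*}\in\M^1_2$ such that
\begin{gather}
d_i(a)a+a\,d_{i+1}(a)=0,\label{R1}\\
{}^gd_i-d_i=\alpha c_{i+1}(g)-\beta c_i(g),\qquad\text{where }c_i(g)=\lambda_i(g)g^{-1}.\label{R2}
\end{gather}
Indeed, these identities say that the extension by (\ref{leib}) kills the defining relations $a^2$ and $ga-{}^ga\,g$ of $E$. Note that $\lambda_i$ is a derivation exactly when $c_i$ is a 1-cocycle, and that
\begin{equation}\label{dtheta}
\delta_0(\theta^j)=\sum_{i<j}\alpha^i\beta^{j-1-i}d_i .
\end{equation}

Take $\lambda=\lambda_0$. As in (\ref{lin}), the operator $\nabla=\alpha+\delta_0$ on $\M$ is left $T_\lambda$-linear. Put $B_j=\nabla^j(1\ot1)$, which is $\theta^j$ plus terms of lower tensor degree. Define
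$$\ev:e_0\cO\to\M,\qquad\ev(e_0t^ja)=B_ja,$$
so that $f(\theta)=\ev(e_0f)$. This map is right $E$-linear. Since $e_0t^jat=e_0t^{j+1}a+e_0t^j\delta_j(a)$ and $\nabla(B_ja)=B_{j+1}a+B_j\delta_j(a)$, we have
$$\ev(xt)=\nabla\ev(x).$$
It follows that $\ev(gx)=g\ev(x)$ for $g\in\G$. By considering leading terms, we see that $\ev$ is injective in degrees $\leq n$.

Let $x\in e_0\cO_N$. Write $xt=tx'+e_0c$, with $x'\in e_1\cO_N$ and $c\in E_{N+1}$. We have $\ev(tx')=\sum_sv_s\ev(\xi_sx')$, since for $x'=e_1t^ja$ both sides equal $(\nabla^j\theta)a$. Hence
\begin{equation}\label{key}
(\nabla-\beta)\ev(x)=1\ot c+\sum_sv_s\ev(\xi_sx'-x\xi_s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Take $x=e_0f$. As $f$ is central, $x$ commutes with $K$, which gives (I) for $X=f(\theta)$. Moreover $x'=e_1f$, $c=0$ and $\xi_sx'=x\xi_s$. So (\ref{key}) gives (J) with $D=\delta_0$, and Proposition \ref{crit} applies.
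\end{proof}

\begin{Lm}\label{transl}
For any $n\geq N$, translating an admissible pair by $(l_i)$ leaves the deformation unchanged and replaces the lifting $\theta$ by $\theta+1\ot l_0$.
\end{Lm}

\begin{proof}
Use primes for the translated data. We have $\lambda'(g)=\lambda(g)+gl_0-l_0g$, so $\theta'\mapsto\theta+1\ot l_0$ identifies $T_{\lambda'}$ with $T_\lambda$. By (\ref{lin}), $\nabla'Y=\nabla Y+Yl_m$ for $Y$ of exterior degree $m$. Hence $\ev(xt')=\nabla'\ev(x)$, and the two evaluation maps coincide.
\end{proof}

\emph{In the rest of this section, $n\geq N+2$.} We fix $\lambda$, $X$ and $D$ satisfying (I) and (J), and construct $\delta$ and $f$ in turn.

\begin{Lm}\label{delta}
There is a periodic derivation with $\delta_0|_K=\lambda$ and $\delta_0|_{E_N}=D$.
\end{Lm}

\begin{proof}
By (\ref{top}) and Lemma \ref{split}, $D\theta^N=\sum_i\alpha^i\beta^{N-1-i}d_i$, and (\ref{R1}) holds for $0\leq i\leq N-2$. Reducing (\ref{top}) modulo $(\beta-\alpha)\M$ gives $\alpha^{N-1}\sum_id_i=(\beta-\alpha)Y$ with $Y\in\M^{N-1}_N$. By Lemma \ref{div}, $Y=\alpha^{N-1}\kappa$, so
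\begin{equation}\label{trace}
\sum_id_i(a)=\kappa a-a\kappa\qquad\text{for some }\kappa\in E_1.
\end{equation}
Set $d_N=d_0$. By (\ref{trace}), the left sides of (\ref{R1}) for $0\leq i<N$ add up to zero. Thus (\ref{R1}) also holds for $i=N-1$.

Next apply $D$ to $ga_1\cdots a_N={}^ga_1\cdots{}^ga_N\,g$, using both rules of Proposition \ref{crit}, and multiply on the right by $g^{-1}$. With $c_0(g)=\lambda(g)g^{-1}$, the result is
$$\beta^Nc_0(g)+\sum_i\alpha^i\beta^{N-1-i}({}^gd_i-d_i)=\alpha^Nc_0(g).$$
Lemma \ref{gauge} provides elements $c_i(g)$ satisfying (\ref{R2}), with $c_N=c_0$. The left side of (\ref{R2}) is a cocycle in $g$, and $\alpha$, $\beta$ are equivariant with $\alpha$ injective. So all $c_i$ are cocycles, by induction on $i$, and we obtain a periodic derivation. By (\ref{dtheta}), $\delta_0=D$ on $\La^N$, hence on $E_N$.
\end{proof}

\begin{Lm}\label{poly}
For this $\delta$, there are $f_0\in e_0\cO_N$ with leading term $e_0t^N$, and $f_1\in e_1\cO_N$, such that $X=\ev(f_0)$, $f_0$ commutes with $K$, and $f_0z=zf_1$ for $z\in V^*\cup\{t\}$.
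\end{Lm}

\begin{proof}
For $x\in e_0\cO_N$, write $\xi_sx'-x\xi_s=\sum_je_0t^jr_{sj}$ and $R_j=\sum_sv_s\ot r_{sj}$. Suppose that some $R_j$ is nonzero, and take $j$ maximal. Then the component of highest tensor degree in (\ref{key}) is $\alpha^jR_j\neq0$, of tensor degree $j+1$. This has two consequences:

(a) if $(\nabla-\beta)\ev(x)$ has tensor degree at most $j+1$, with $j\geq0$, then its component of degree $j+1$ lies in $\alpha^j\M$;

(b) if $(\nabla-\beta)\ev(x)=0$, then all $R_j$ and $c$ vanish.

Start with $x=e_0t^N$. Suppose that $Y=X-\ev(x)$ is nonzero, with highest component $Y_j$, $j<N$. By (J), $(\nabla-\beta)\ev(x)=(\beta-\nabla)Y$. So (a) gives $(\beta-\alpha)Y_j\in\alpha^j\M$. By Lemma \ref{div}, $Y_j=\theta^j\kappa$ with $\kappa\in E_{N-j}$. Adding $e_0t^j\kappa$ to $x$ lowers the tensor degree of $Y$.

After finitely many steps, $X=\ev(x)$. Put $f_0=x$ and $f_1=x'$. By (J) and (b), $f_0z=zf_1$ for $z\in V^*\cup\{t\}$. By (I), $\ev(gf_0-f_0g)=0$, so $gf_0=f_0g$.
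\end{proof}

\begin{Lm}\label{central}
There is a monic central element $f\in\cO_N$ with $e_0f=f_0$.
\end{Lm}

\begin{proof}
Suppose that $f_i\in e_i\cO_N$ commutes with $K$ and that $f_ia=af_{i+1}$ for all $a\in V^*$, where $f_{i+1}\in e_{i+1}\cO_N$. Then $agf_{i+1}=f_iag=af_{i+1}g$. Cancelling $a$ shows that $f_{i+1}$ commutes with $K$.

Suppose also that $f_it=tf_{i+1}$. We have $a(f_{i+1}a)=f_ia^2=0$, and $N+1<n$. By (K) for $\cO$, there is $f_{i+2}\in\cO_N$ with $f_{i+1}a=af_{i+2}$. We may take it in $e_{i+2}\cO_N$, and it commutes with $K$ as above. Therefore $f_ib=bf_{i+2}$ for $b\in E_2$, and
$$af_{i+1}t=f_iat=f_i(ta+\delta_i(a))=(ta+\delta_i(a))f_{i+2}=atf_{i+2}.$$
Cancelling $a$ gives $f_{i+1}t=tf_{i+2}$.

We thus obtain a sequence $f_0,f_1,f_2,\ldots$, in which $f_i$ has leading term $e_it^N$. Moreover $f_0z=zf_N$ for $z\in t^jE_{N-j}$, whence $f_0f_0=f_0f_N$. Left multiplication by the monic element $f_0$ is injective on $e_0\cO$, so $f_N=f_0$. Then $f=f_0+\cdots+f_{N-1}$ commutes with $K$, $V^*$, $t$ and the $e_i$.
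\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The map is well defined by Lemma \ref{transl}. It is surjective by Proposition \ref{crit} and Lemmas \ref{delta}--\ref{central}.

Suppose that $U_{\delta,f}$ and $U_{\delta',f'}$ are equivalent. After a translation, the equivalence matches the two liftings of $V$. Then the two pairs give the same $\lambda$ and $X$, hence the same $D$. By (\ref{dtheta}) and Lemma \ref{gauge},
$$d'_i-d_i=\alpha l_{i+1}-\beta l_i,\qquad l_0=l_N=0.$$
Translating by $(l_i)$ preserves $\lambda$ and $X$, and achieves $d_i=d'_i$. Then (\ref{R2}) gives $\lambda_i=\lambda_i'$ by induction, so $\delta=\delta'$. The injectivity of $\ev$ gives $e_0f=e_0f'$. Finally $f=f'$, since $e_ift=te_{i+1}f$ and likewise for $f'$.
\end{proof}

\section{Deformations associated to finite groups}
Except in Example \ref{modular}, this section takes place in the classical setting, with $n\geq N+2$.

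Identify $z=\sum_gg\,\omega_g\in E_r$ with a map $\La^rV\to K$, by the pairing in which $\xi_{i_1}\cdots\xi_{i_r}$ is dual to $v_{i_r}\wedge\cdots\wedge v_{i_1}$. Then $z$ commutes with $K$ exactly when this map is equivariant. It commutes with $V^*$ exactly when $({}^{g^{-1}}a-(-1)^ra)\,\omega_g=0$ for all $a$ and $g$. This means that $\omega_g$ is divisible by the top exterior power of the annihilator of $L_g$. Hence \emph{$Z_r$ is the component of degree $r$ of the centre of $E$}.

\begin{Lm}\label{coh}
Under the hypotheses of Theorem \ref{explicit}, let $\eps^N=1$, $\eps\neq1$. Then $\eps\alpha-\beta$ maps $E_1^\G$ bijectively onto the space of invariant $d\in\M^1_2$ with $d(a)a+\eps a\,d(a)=0$.
\end{Lm}

\begin{proof}
If $\G$ contains a scalar different from 1, both spaces are zero. Otherwise, decompose along $\G$, writing group elements on the right. Choose the basis so that ${}^g\xi_s=\mu_s\xi_s$. The $g$-component of the complex in question is
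$$0\to\La^1\to V\ot\La^2\to S^2V\ot\La^3,$$
with differential given by multiplication by $\sum_s(\mu_s+\eps)v_s\ot\xi_s$.

Let $S=\{s;\ \mu_s\neq-\eps\}$. The cohomology of this Koszul complex has a basis formed by the products of $\xi_S$ with monomials in the $v_c$ and $\xi_c$, $c\notin S$. A $g$-invariant class at $\La^1$ requires an index $p$ with $S\subseteq\{p\}$ and $\mu_p=1$. A $g$-invariant class at $V\ot\La^2$ requires $p\neq q$ with $S\subseteq\{p,q\}$ and $\mu_p\mu_q=-\eps$. In both cases $g$ is exceptional, with $\zeta=-\eps^{-1}$. The $g$-component of a $\G$-invariant class is $g$-invariant, so there is no invariant cohomology. Averaging over $\G$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $(\delta,f)$ be admissible. Since $H^1(\G,E_1)=0$, a translation makes all $\lambda_i$ zero. The $d_i$ are then invariant, by (\ref{R2}). Write $d_i=\sum_{\eps^N=1}\eps^i\hat d_\eps$. Then (\ref{R1}) becomes $\hat d_\eps(a)a+\eps a\,\hat d_\eps(a)=0$.

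The translations preserving $\lambda_i=0$ are the families $l_i=\sum_\eps\eps^i\hat l_\eps$ with $\hat l_\eps\in E_1^\G$. Such a translation adds $(\eps\alpha-\beta)\hat l_\eps$ to $\hat d_\eps$. By Lemma \ref{coh}, we can remove $\hat d_\eps$ for $\eps\neq1$. The argument leading to (\ref{trace}) applies to the $d_i$, and after averaging $\kappa$ we can remove $\hat d_1$ as well. So we may assume $\delta=0$.

Now $f$ is central exactly when $f=t^N+\sum_{r=1}^Nt^{N-r}z_r$ with $z_r\in Z_r$. By Lemma \ref{coh}, the translations preserving $\delta=0$ are $t\mapsto t+z$ with $z\in Z_1$. Exactly one of them makes $z_1=0$. Finally $f(\theta)=\theta^N+\sum_r\theta^{N-r}z_r$, and pairing this with $u_1\wedge\cdots\wedge u_N$ gives the stated relations. Theorem \ref{main} completes the proof.
\end{proof}

\begin{Cr}
If $N$ is odd and $\G$ preserves a nondegenerate bilinear form, the PBW deformations of $A$ are parametrized, up to equivalence, by the vector space $Z_2\oplus\cdots\oplus Z_N$.
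\end{Cr}

\begin{proof}
The eigenvalues $\zeta$ and $\zeta^{-1}$ of an exceptional element would both have multiplicity at least $n-2$. As $n\geq5$, this forces $\zeta=\pm1$. Both values are excluded when $N$ is odd.
\end{proof}

\begin{Ea}\label{exotic}
Let $N\geq3$, $\eps^N=1$ and $\eps\neq\pm1$. Let $\G$ be generated by $g$, where ${}^g\xi_1=\xi_1$ and ${}^g\xi_s=-\eps\xi_s$ for $s\geq2$. Put
$$\lambda_i=0,\qquad d_i(a)=\eps^ia(v_3)\,\xi_1\xi_2\,g.$$
Then (\ref{R1}) and (\ref{R2}) hold. Since $\sum_id_i=0$ and $\delta_j(d_i(a))=0$, the element $f=t^N$ is central. The $g$-component of any element of $(\eps\alpha-\beta)E_1$ depends only on $a(v_1)$, so no translation makes $\delta$ zero. Hence $U_{\delta,f}$ is not equivalent to any algebra of the form given in Theorem \ref{explicit}. For $N=3$, its relations are
$$\Alt(v_1,v_2,v_j)+(v_3v_j+\eps^2v_jv_3)\,g=0\qquad(j\geq3),$$
the other basic antisymmetrizers being zero.
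\end{Ea}

\begin{Ea}\label{modular}
Let $k$ have characteristic $p>0$, and take $\G=1$, $N=2p$ and $n\geq N+2$. Let $\partial$ be the odd derivation of $\La$ with $\partial\xi_5=\xi_3\xi_4$, $\partial\xi_4=\xi_1\xi_2$, and $\partial\xi_s=0$ otherwise. For $\delta_i=(-1)^i\partial$ we have $at^2-t^2a=\partial^2a$. Hence $at^{2p}-t^{2p}a=\partial^{2p}a=0$ for $a\in V^*$, and $(\delta,t^N)$ is admissible. As $\partial^2\neq0$, this PBW deformation comes from a bracket which violates the Jacobi identity.
\end{Ea}

\section{Dimensions $N$ and $N+1$}
If $n=N$, condition (J) is empty, so the PBW deformations are all the $U(\lambda,X)$ satisfying (I). From now on, $n=N+1$.

\begin{Ea}\label{sharp}
Let $N\geq3$ and let $k$ be arbitrary. Let $\G$ be generated by the scalar $\gamma=(-1)^N$. Put $\lambda=0$ and $X=\theta^N+X_1$, where $X_1=v_1\ot\gamma\,\xi_2\cdots\xi_n$. Then (I) holds, and (J) holds with $D=0$. We claim that $U(0,X)$ comes from no admissible pair.

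Otherwise, by Lemma \ref{transl}, we may assume that $\lambda_0=0$ and $X=f(\theta)$. Modulo $\alpha\M$, the component of tensor degree $N-1$ of $f(\theta)$ is $\beta^{N-2}d_0$. As $X_{N-1}=0$, Lemma \ref{div} gives $d_0\in\alpha E_1$. So a translation by $l_1$ makes $d_0$ zero. By (\ref{R1}) and (K), successive translations by $l_2,\ldots,l_{N-1}$ make $d_1,\ldots,d_{N-2}$ zero. None of these changes $X$. Now $B_j=\theta^j$ for $j\leq N$, so $X_1\in\alpha\M$. This is false, because $aX_1(a)\neq0$ for $a=\xi_1$.
\end{Ea}

We return to the classical setting. Let $T=TV\#\G$, let $T^+$ be its part of positive degree, and put
$$Q=\{u\in T;\ gug^{-1}=\det(g)u\ \text{ for all }g\in\G\}.$$
Define an automorphism $\nu_0$ of $T$ by $\nu_0(v)=(-1)^Nv$ and $\nu_0(g)=\det(g)^{-1}g$. Each equivariant linear map $b:V\to K$ defines an automorphism $s_b$ which fixes $K$ and sends $v$ to $v+b(v)$. An \emph{affine twist} is an automorphism $\nu=\nu_0s_b$. Such automorphisms occur as Nakayama automorphisms of PBW deformations; compare \cite{HVZ}.

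For $x_1,\ldots,x_j\in V$, define the twisted cyclic sum
$$C_\nu(gx_1\cdots x_j)=\sum_{s=1}^j\nu(x_{s+1}\cdots x_j)\,g\,x_1\cdots x_s .$$

\begin{Te}\label{potential}
In the classical setting with $n=N+1$, the PBW deformations of $A$ are, up to equivalence, exactly the algebras $T/I(p_1,\ldots,p_n)$ with
$$\sum_sp_sv_s=C_\nu(u).$$
Here $\nu$ is an affine twist, and $u\in Q$ is a $\nu$-invariant element of degree $n$ such that $C_\nu(u)$ has leading term $\Alt(v_n,\ldots,v_1)$.
\end{Te}

Define $\tau_\nu:T^+\to T$ by $\tau_\nu(av)=\nu(v)a$ for $a\in T$, $v\in V$, and put $\rho=\tau_{\nu_0}$. The maps $\tau_\nu$ and $C_\nu$ commute with conjugation by $\G$, so they preserve $Q$.

If $u=\sum_ggu_g\in Q$ with $u_g\in TV$, then ${}^gu_g=\det(g)u_g$. Hence $\nu(u)=\sum_g\nu(u_g)g$, and a telescoping sum gives
\begin{equation}\label{tel}
(\tau_\nu-1)C_\nu(u)=\nu(u)-u\qquad(u\in Q).
\end{equation}
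On the homogeneous component $Q_j$, $j\geq1$, we have $C_{\nu_0}=1+\rho+\cdots+\rho^{j-1}$ and $\rho^j=\nu_0$.

Let $\cN$ be the span of the elements $ab-\nu_0(b)a$, for $a,b\in T$. It is already spanned by those with $b\in\G$ or $b\in V$. The averaging projector onto $Q$ kills the first kind and commutes with $\rho$. Therefore
\begin{equation}\label{comm}
Q\cap\cN=(1-\rho)(Q\cap T^+).
\end{equation}
Any derivation of $T$ which kills $K$ and commutes with $\nu_0$ preserves $Q$ and $\cN$.

\begin{Lm}\label{weyl}
Let $\partial$ be such a derivation, of degree $-1$. Let $w\in Q_j$, $j\geq1$, satisfy $\nu_0w=w$ and $\partial w\in\cN$. Then there is $u\in Q_j$ with $\nu_0u=u$, $\partial u=0$ and $u-w\in\cN$.
\end{Lm}

\begin{proof}
The ideal $\partial(T_1)$ of $K$ is $Ke$, for a central idempotent $e$ fixed by $\nu_0$. By averaging, choose $x\in eT_1$ which commutes with $K$, is fixed by $\nu_0$, and satisfies $\partial x=e$. Then $T_1=Kx\oplus Y$ as $K$-bimodules, where $Y=T_1\cap\ker\partial$.

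Since $T$ is the tensor algebra of $T_1$ over $K$, there is a derivation $\eta$ which kills $K$ and $x$, with $\eta(y)=xy+yx$ for $y\in Y$. It commutes with $\nu_0$. The derivation $h=[\partial,\eta]$ kills $K$ and $x$, and $h(y)=ey+ye$. So $h$ commutes with $\partial$ and $\eta$, and is diagonalizable with eigenvalues in $\mathbb N$. We may therefore assume that $hw=mw$.

If $m>0$, take
$$u=\sum_{s\geq0}\frac{(-1)^s}{m^s\,s!}\,\eta^s\partial^sw .$$
Since $\partial\eta^s=\eta^s\partial+s\eta^{s-1}h$, we have $\partial u=0$. The terms with $s\geq1$ lie in $\cN$.

If $m=0$, then $w=bx^j+y$, where $b\in Ke$ and $y$ is a sum of products of elements of $(1-e)Y(1-e)$. Hence $\partial^jw=j!\,b$ lies in $Q\cap\cN\cap K$, which is zero by (\ref{comm}). Thus $b=0$, and we take $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{potential}]
Since $H^1(\G,E_1)=0$, we may take $\lambda=0$. Write $X=\sum_sp_s\ot\iota_s$, where $\iota_s\in\La^N$ is the contraction of $\xi_1\cdots\xi_n$ by $v_s$. Put $w=\sum_sp_sv_s$. Then $\alpha X=w\ot\xi_1\cdots\xi_n$, so $w$ has leading term $\Alt(v_n,\ldots,v_1)$, and (I) means that $w\in Q$. Equivalently, the linear map $p:\xi_s\mapsto p_s$ satisfies
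\begin{equation}\label{equiv}
g\,p(\xi)=\det(g)\,p({}^g\xi)\,g .
\end{equation}
Given (I), the $p_s$ form a left $K$-basis of $P$. Condition (J) says that
$$w-(-1)^N\sum_sv_sp_s=\sum_sc(v_s)p_s$$
for a linear map $c:V\to K$, which is unique and hence equivariant. So (J) means that $\tau_\nu w=w$ for some affine twist $\nu$. By (\ref{tel}), all the algebras in the theorem are PBW deformations.

Conversely, let $\tau_\nu w=w$. We first normalize $\nu$. Let $b=\sum_gb_g\,g:V\to K$ be equivariant. Each $b_g\in V^*$ is $g$-invariant, so (\ref{equiv}) gives $p(b_g)g=\nu_0(g)p(b_g)$. It follows that
$$\sum_sp_s\,s_b(v_s)=\sum_s\nu(s_b(v_s))\,p_s .$$
Thus the change of lifting $s_b$ replaces $\nu$ by $s_b^{-1}\nu s_b$. Conjugation by $\nu_0$ acts linearly, with finite order, on the vector group of the $s_b$. This group is therefore the direct sum of its fixed part and the image of $1-\nu_0$. So we may assume that $\nu=\nu_0\exp\partial$, where $\partial$ is a derivation of degree $-1$ which kills $K$ and commutes with $\nu_0$.

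It remains to show that every $\tau_\nu$-fixed $w\in Q\cap T^+$ equals $C_\nu(u)$ for a $\nu$-invariant $u\in Q$ of the same degree. We use induction on the degree $j$ of $w$. Write $\tau_\nu=\rho+\sigma$, where $\sigma(av)=\nu_0(\partial v)a$. The two highest components of the equation $\tau_\nu w=w$ give
$$\rho w_j=w_j,\qquad \sigma w_j\in\cN .$$
In particular $\nu_0w_j=w_j$. On monomials one checks that $\partial\equiv\sigma C_{\nu_0}$ modulo $\cN$. Hence $\partial w_j\equiv j\,\sigma w_j\equiv0$.

Take $u\in Q_j$ as in Lemma \ref{weyl}, applied to $w_j$. It is $\nu$-invariant. By (\ref{comm}), $u-w_j=(1-\rho)q$ with $q\in Q_j$, and by averaging we may assume $\nu_0q=q$. Then
$$C_{\nu_0}(u-w_j)=(1-\nu_0)q=0,$$
so $C_\nu(u)$ has leading term $jw_j$. By (\ref{tel}), $w-C_\nu(u)/j$ is a $\tau_\nu$-fixed element of $Q\cap T^+$ of smaller degree. This completes the induction.
\end{proof}

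\end{document}
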